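\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\uM}{\underline{\mathcal{M}}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\md}{\textup{mod-}}
\newcommand{\sdef}{\mathfrak{s}\textup{-def}}
\newcommand{\sinf}{\mathfrak{s}\textup{-inf}}
\newcommand{\sepi}{\textup{s-epi}}
\newcommand{\spepi}{\textup{sp-epi}}
\newcommand{\smono}{\textup{s-mono}}
\newcommand{\simono}{\textup{si-mono}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Quotients of deflation categories]{Quotients of deflation categories via one lifting lemma}
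\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Z.~Lin. Let $\cC$ be an extriangulated category with enough projectives $\cP$, and let $\cM\supseteq\cP$ be a full additive subcategory. The theorem describes two quotients of the category of deflations in $\cM$ by means of finitely presented right and left modules over $\cM/[\cP]$. We obtain both descriptions from one elementary lemma about an additive category and a subcategory, applied to the pairs $(\cM,\cP)$ and $(\cM^{\op},0)$. The proof uses only the definitions.
\end{abstract}

\maketitle

\section{Introduction}

Module categories often appear in representation theory as quotients of categories of morphisms. The basic example goes back to Freyd and Auslander \cite{Fr,Aus}, see also \cite{Bel}: the morphisms of an additive category $\cA$, taken modulo the split epimorphisms, form a category equivalent to $\md\cA$. Ringel and Zhang \cite{RZ} studied two quotients of the submodule category of $k[x]/(x^n)$, each equivalent to the module category of a preprojective algebra. There are versions for self-injective algebras of finite representation type \cite{Eir}, for exact categories \cite{Lin1} and for $n$-cluster tilting subcategories \cite{AHS}.

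Lin \cite{Lin2} carried both quotients over to the extriangulated categories of Nakaoka and Palu \cite{NP}, and applied them to categories of $\fs$-triangles and to rigid subcategories. Related results for $n$-exangulated categories are in \cite[Proposition 3.3]{HMZZ} and \cite{Zh}. The purpose of this note is to simplify the proof of the main theorem of \cite{Lin2}.

All subcategories are full and additive, that is, closed under finite direct sums. Additivity is implicit in \cite{Lin2}, and it is needed (Remark \ref{rem:add}). For a subcategory $\cM$ of an extriangulated category $(\cC,\mathbb{E},\fs)$, let $\sdef(\cM)$ and $\sinf(\cM)$ be the categories of deflations and of inflations between objects of $\cM$, with commutative squares as morphisms. Inside $\sdef(\cM)$, the split epimorphisms form $\sepi(\cM)$, and the objects $(M\xrightarrow{1}M)\oplus(P\to M')$ with $P$ projective form $\spepi(\cM)$. Inside $\sinf(\cM)$, the split monomorphisms form $\smono(\cM)$, and the objects $(M\xrightarrow{1}M)\oplus(M'\to I)$ with $I$ injective form $\simono(\cM)$.

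\begin{thm}[{\cite[Theorem 1.1]{Lin2}}]\label{thm:main}
Let $\cM$ be a subcategory of an extriangulated category $\cC$.

\textup{(1)} Suppose that $\cC$ has enough projectives $\cP$ and that $\cP\subseteq\cM$. Then
\begin{align*}
\sdef(\cM)/[\sepi(\cM)]&\cong\md(\cM/[\cP]),\\
\sdef(\cM)/[\spepi(\cM)]&\cong(\md(\cM/[\cP])^{\op})^{\op}.
\end{align*}

\textup{(2)} Suppose that $\cC$ has enough injectives $\cI$ and that $\cI\subseteq\cM$. Then
\begin{align*}
\sinf(\cM)/[\smono(\cM)]&\cong(\md(\cM/[\cI])^{\op})^{\op},\\
\sinf(\cM)/[\simono(\cM)]&\cong\md(\cM/[\cI]).
\end{align*}
\end{thm}

The proof in \cite{Lin2} has two stages. First $\sdef(\cM)$ is compared with the morphism category of $\cM/[\cP]$, by lifting commutative squares and by a separate computation for each of two ideals \cite[Lemmas 2.11 and 3.1]{Lin2}. Then the Freyd--Auslander equivalence is quoted from \cite[Section 3.1]{Lin1}, where it takes another lifting argument and another factorization. The proofs for self-injective algebras in \cite{Eir,AHS} also treat the two quotients separately, and they use a recollement.

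Our observation is that one computation is enough. We work directly with modules, and we let the subcategory that is factored out be a parameter (Lemma \ref{lem:key}). The pair $(\cM,\cP)$ gives the second equivalence in (1). The pair $(\cM^{\op},0)$ gives the first, because the right module presented by a deflation already vanishes on $\cP$. The intermediate morphism category and its two ideals then disappear, and the Freyd--Auslander equivalence is no longer an input.

The ingredients have earlier sources. For the zero subcategory, Lemma \ref{lem:key} is classical; see \cite[Proposition 3]{RZ} and \cite[Section 3.1]{Lin1}. The correction term and the factorization in its proof are adapted from \cite[Lemmas 2.11(2) and 3.1(2)]{Lin2}. The vanishing on $\cP$ is a standard property of Auslander's defects. For density we add a projective summand, as in \cite{Lin2} and, dually, \cite{RS}.

Section 2 fixes the notation and records the axioms that we use. Section 3 contains the lemma and the proof of Theorem \ref{thm:main}.

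\section{Definitions and preliminaries}

\subsection{Morphism categories}

Let $\cA$ be an additive category. We write $\Mor(\cA)$ for its category of morphisms. Thus a morphism from $f:X\to Y$ to $g:X'\to Y'$ is a pair $(a:X\to X',\ b:Y\to Y')$ with $ga=bf$. We write $\md\cA$ for the category of functors $\cA^{\op}\to Ab$ isomorphic to $\Coker\cA(-,f)$ for some $f$.

For a subcategory $\cN$, the ideal $[\cN]$ consists of the morphisms that factor through an object of $\cN$. A morphism $r:N\to Z$ with $N\in\cN$ is a \emph{right $\cN$-approximation} if every morphism from an object of $\cN$ to $Z$ factors through $r$.

To a morphism $f:X\to Y$ of $\cA$ we attach the covariant functor
\[
H_{\cN}(f)=\Coker\bigl(\cA/[\cN](Y,-)\xrightarrow{\ -\circ f\ }\cA/[\cN](X,-)\bigr).
\]
We may view it as a functor on $\cA$ or on $\cA/[\cN]$; natural transformations between such functors are the same in both cases. Denote the class of $z:X\to Z$ in $H_{\cN}(f)(Z)$ by $\langle z\rangle$. A morphism $(a,b):f\to g$ induces
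\[
H_{\cN}(a,b):H_{\cN}(g)\to H_{\cN}(f),\qquad \langle z\rangle\mapsto\langle za\rangle .
\]
If $r:N\to Z$ is a right $\cN$-approximation, then $[\cN](X,Z)=r\,\cA(X,N)$. So in $H_{\cN}(f)(Z)$ we have
\begin{equation}\label{eq:zero}
\langle z\rangle=0\iff z=pf+ru\ \text{ for some } p:Y\to Z,\ u:X\to N.
\end{equation}

\subsection{Extriangulated categories}

An extriangulated category $(\cC,\mathbb{E},\fs)$ \cite[Definition 2.12]{NP} comes with a class of sequences $A\xrightarrow{x}B\xrightarrow{y}C$, called \emph{conflations}; here $x$ is an \emph{inflation} and $y$ a \emph{deflation}. The axioms are self-dual, and we need only the following part of them. By (ET2), conflations include the split sequences $A\to A\oplus C\to C$, and they are closed under finite direct sums and under isomorphisms of the middle term. By (ET4)$^{\op}$, deflations compose. Hence:

\begin{itemize}
\item[(D1)] Composites and finite direct sums of deflations are deflations.
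\item[(D2)] For every $h:X\to Y$, the morphism $(h,1):X\oplus Y\to Y$ is a deflation. In particular, identities and projections are deflations.
\end{itemize}
For (D2), note that $(h,1)$ is the projection $(0,1)$ preceded by the automorphism $\left(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\right)$.

An object $P$ is \emph{projective} if $\cC(P,y)$ is surjective for all deflations $y$. The projectives form a subcategory $\cP$, and a deflation with projective source is a right $\cP$-approximation. There are \emph{enough projectives} if every object is the target of such a deflation. Injectives are defined dually.

\section{Proof of Theorem \ref{thm:main}}

\begin{lem}\label{lem:key}
Let $\cN$ be a subcategory of an additive category $\cA$, and put $H=H_{\cN}$. Let $f:X\to Y$, $g:X'\to Y'$ and $q:N\to X'$ be morphisms such that $q$ and $gq$ are right $\cN$-approximations.

\textup{(1)} Every natural transformation $\eta:H(g)\to H(f)$ is induced by a morphism $f\to g$.

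\textup{(2)} A morphism $(a,b):f\to g$ with $H(a,b)=0$ factors through the object $(X'\xrightarrow{1}X')\oplus(N\xrightarrow{gq}Y')$.
\end{lem}

\begin{proof}
(1) Choose $a:X\to X'$ with $\eta\langle 1_{X'}\rangle=\langle a\rangle$. By naturality, $\eta\langle z\rangle=\langle za\rangle$ for all $z:X'\to Z$. In particular $\langle ga\rangle=\eta\langle g\rangle=0$, so \eqref{eq:zero} gives $ga=bf+gqu$ for some $b:Y\to Y'$ and $u:X\to N$. Then $(a-qu,b)$ is a morphism $f\to g$. It induces $\eta$ because $qu\in[\cN]$.

(2) Evaluating at $\langle 1_{X'}\rangle$ yields $\langle a\rangle=0$, so \eqref{eq:zero} gives $a=pf+qu$ for some $p:Y\to X'$ and $u:X\to N$. Then $gqu=ga-gpf=(b-gp)f$, and $(a,b)$ is the sum of the following two composites in $\Mor(\cA)$:
\[
f\xrightarrow{(pf,\,p)}1_{X'}\xrightarrow{(1,\,g)}g,
\qquad
f\xrightarrow{(u,\,b-gp)}gq\xrightarrow{(q,\,1)}g.\qedhere
\]
\end{proof}

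\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) results from applying (1) to $\cM^{\op}\subseteq\cC^{\op}$ and taking opposite categories. To prove (1), put $\uM=\cM/[\cP]$ and consider the additive functors
\begin{align*}
F&:\sdef(\cM)\to\md\uM, & f&\mapsto\Coker\uM(-,f),\\
G&:\sdef(\cM)\to(\md\uM^{\op})^{\op}, & f&\mapsto\Coker\uM(f,-).
\end{align*}
The functor $F$ vanishes on split epimorphisms. The functor $G$ vanishes on identities and on deflations with projective source, hence on $\spepi(\cM)$. It remains to show that $F$ and $G$ are dense and full, and that the morphisms they annihilate lie in $[\sepi(\cM)]$ and $[\spepi(\cM)]$ respectively.

\emph{Density.} Given $h:X\to Y$ in $\cM$, take a deflation $\pi:P\to Y$ with $P\in\cP$. By (D1) and (D2),
\[
(h,\pi)=(h,1)(1_X\oplus\pi):X\oplus P\to Y
\]
is a deflation in $\cM$. Since $P$ is a zero object of $\uM$, it presents the same right and left $\uM$-modules as $h$. So $F$ and $G$ are dense.

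Now fix two objects $f:X\to Y$ and $g:X'\to Y'$ of $\sdef(\cM)$.

\emph{The functor $G$.} Take $(\cA,\cN)=(\cM,\cP)$, so that $G=H_{\cP}$. Choose a deflation $q:P\to X'$ with $P\in\cP$. By (D1), $gq$ is also a deflation, so $q$ and $gq$ are right $\cP$-approximations. By Lemma \ref{lem:key}, $G$ is full, and each morphism $f\to g$ that it annihilates factors through
\[
(X'\xrightarrow{1}X')\oplus(P\xrightarrow{gq}Y')\in\spepi(\cM).
\]

\emph{The functor $F$.} Take $(\cA,\cN)=(\cM^{\op},0)$. A morphism to $Y$ that factors through a projective factors through the deflation $f$. Therefore
\[
F(f)=\Coker\cM(-,f)=H_0(f^{\op}),
\]
naturally in $f$. Morphisms $f\to g$ in $\Mor(\cM)$ are the same as morphisms $g^{\op}\to f^{\op}$ in $\Mor(\cA)$. Lemma \ref{lem:key} applies to these with $q:0\to Y$, since every morphism with source $0$ is a right $0$-approximation. Read in $\cM$, it says that $F$ is full, and that each morphism $f\to g$ annihilated by $F$ factors through
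\[
(Y\xrightarrow{1}Y)\oplus(X\to 0).
\]
This is the projection $Y\oplus X\to Y$, which lies in $\sepi(\cM)$ by (D2).
\end{proof}

\begin{rem}
Besides (D1) and (D2), the proof of (1) uses only two properties of $\cP$: morphisms from its objects lift along deflations, and each object of $\cM$ receives a deflation from an object of $\cP$. So the same proof works for any additive category $\cM$ with a subcategory $\cP$ such that every object has a right $\cP$-approximation. One takes as deflations the morphisms $f$ with $\cM(P,f)$ surjective for all $P\in\cP$. For $\cP=0$ this recovers the Freyd--Auslander equivalence and its dual.
\end{rem}

\begin{rem}\label{rem:add}
The convention that $\cM$ is additive cannot be dropped from Theorem \ref{thm:main}. Let $\cC$ be the category of finitely generated abelian groups, and let $\cM$ consist of the free ones and $\mathbb{Z}/4$. The cokernel of multiplication by $2$ on $\uM(-,\mathbb{Z}/4)$ has exactly two endomorphisms. A non-split deflation $f$ in $\cM$ has the form $P\to\mathbb{Z}/4$ with $P$ free. Then $F(f)(\mathbb{Z}/4)=\mathbb{Z}/4$, so $f$ has at least four endomorphisms modulo the ideal generated by $\sepi(\cM)$. Split deflations become zero objects. Thus no object of the quotient has exactly two endomorphisms.
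\end{rem}

\begin{thebibliography}{99}

\bibitem{AHS} J. Asadollahi, R. Hafezi and S. Sadeghi, \emph{On the monomorphism category of $n$-cluster tilting subcategories}, arXiv:2008.04178.

\bibitem{Aus} M. Auslander, \emph{Coherent functors}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 189--231.

\bibitem{Bel} A. Beligiannis, \emph{On the Freyd categories of an additive category}, Homology Homotopy Appl. \textbf{2} (2000), 147--185.

\bibitem{Eir} \"O. Eir\'{\i}ksson, \emph{From submodule categories to the stable Auslander algebra}, arXiv:1607.08504.

\bibitem{Fr} P. Freyd, \emph{Representations in abelian categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 95--120.

\bibitem{HMZZ} J. Hu, Y. Ma, D. Zhang and P. Zhou, \emph{Higher Auslander's defect and classifying substructures of $n$-exangulated categories}, arXiv:2109.00196.

\bibitem{Lin1} Z. Lin, \emph{Abelian quotients of the categories of short exact sequences}, arXiv:1802.03683.

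\bibitem{Lin2} Z. Lin, \emph{Abelian quotients arising from extriangulated categories via morphism categories}, arXiv:2007.15806.

\bibitem{NP} H. Nakaoka and Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

\bibitem{RS} C. M. Ringel and M. Schmidmeier, \emph{The Auslander--Reiten translation in submodule categories}, Trans. Amer. Math. Soc. \textbf{360} (2008), 691--716.

\bibitem{RZ} C. M. Ringel and P. Zhang, \emph{From submodule categories to preprojective algebras}, Math. Z. \textbf{278} (2014), 55--73.

\bibitem{Zh} Y. Zhou, \emph{Abelian quotients of categories of $n$-exangles}, arXiv:2510.06626.

\end{thebibliography}

\end{document}
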